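# SUBELLIPTIC ESTIMATES FOR MATRIX SYSTEMS WITH ARBITRARY EIGENVALUE CROSSINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N\times N$ systems of quadratic or semiclassical pseudodifferential operators whose symbols have a non-negative real part. Nothing is assumed about multiplicities or diagonalizability. We attach a family of classical rays to such a system. We prove that the time for which a ray can survive the damping determines, up to constants, the best a priori estimate that is stable under Hermitian couplings of size at least $h^{1/2}\log(1/h)$. This gives a necessary and sufficient condition for stable subellipticity, with the exact loss of derivatives. For quadratic systems we obtain a finite algebraic criterion, which extends the theory of the singular space to matrices. We also show that the order of the couplings is critical: below it, subellipticity of quadratic systems is algorithmically undecidable.

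## 1. Introduction

### 1.1. Known facts about scalar operators and about systems

We write $X=(x,\xi)\in\mathbb R^{2n}$ and $\Lambda=(1+|x|^2+|D_x|^2)^{1/2}$. The Weyl quantization of a symbol $q$ is denoted by $q^w$, and $H_b=(\partial_\xi b,-\partial_xb)$.

Let $q$ be a scalar quadratic form with $\operatorname{Re}q\ge0$. Its singular space $S$, introduced by Hitrik and Pravda-Starov [9], consists of the points along whose $H_{\operatorname{Im}q}$-orbit $\operatorname{Re}q$ vanishes. When $S=\{0\}$, Pravda-Starov [16] proved that
$$\|\Lambda^{2/(2k_0+1)}u\|\lesssim\|q^wu\|+\|u\|,\tag{1.1}$$
where the integer $k_0$ is read off from the Hamilton map of $q$. Refinements were obtained in [10] and [1]. In [17], he extended (1.1) to overdetermined families of scalar operators, and singled out $N\times N$ systems of quadratic operators as a further problem.

The semiclassical counterpart of (1.1) is the lower bound $h^{k/(k+1)}$ of Dencker, Sjöstrand and Zworski [8]; see also [18]. Dencker [7] extended it to a class of systems of principal type with an *approximation property*, which forces all limit bicharacteristics through a characteristic point to be parallel. He showed that bracket conditions do not suffice for systems, and he left the general case open.

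The difficulty is that there is no Hamilton flow at a crossing of eigenvalues. Waves may split there, or travel along the crossing set [3]. The results we know that allow arbitrary crossings assume that a scalar function increases strictly along all modes. This is the case for Ivrii's microhyperbolicity [11], for its dissipative version by Kawamura [12], and for the escape function hypothesis used in non-trapping estimates (see [2] and its references). The present paper treats arbitrary crossings without such a hypothesis.

### 1.2. Statement of the main results

Throughout, $Q$ is a smooth $N\times N$ symbol with
$$Q=A+iB,\qquad A=A^*\ge0,\qquad B=B^*.$$
A *state* is a matrix $\rho\ge0$ of trace one. We put $e(X,\rho)=\|Q(X)\rho^{1/2}\|_{HS}$.

**Definition 1.2.1.** A *ray* of duration $T>0$ consists of a Lipschitz curve $X(t)$ and a measurable family of states $\rho(t)$, $0\le t\le T$, such that
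$$\dot X(t)=\operatorname{tr}\big(\rho(t)H_B(X(t))\big)\quad\text{a.e.}$$
Its *damping* and its *defect* are
$$\mathcal D=\int_0^T\operatorname{tr}\big(\rho(t)A(X(t))\big)dt,\qquad \mathcal E=\operatorname*{ess\,sup}_te(X(t),\rho(t)).$$

A *coupling* is a constant Hermitian matrix $V$ on $\mathbb C^N\otimes\mathbb C^M$, where $M\ge1$ is arbitrary. We write $Q^w+iV$ for the operator $Q^w\otimes I_M+iV$, acting on Schwartz functions. Thus $V$ is a matrix spectral parameter. When $N=1$ it reduces, by diagonalization, to a real spectral parameter, and the rays are the integral curves of $H_{\operatorname{Im}q}$.

We begin with general symbols. Set
$$\sigma(h,E)=\inf\big\{\|(Q^w(x,hD_x)+iV)u\|:\ \|u\|=1,\ V\text{ a coupling},\ \|V\|\le E\big\}.$$

**Theorem 1.2.1.** *Let $Q$ be bounded with all its derivatives. There is $C>0$ such that the following holds for small $h$, for $h^{1/2}\le T\le1$ and for $h^{1/2}\log(1/h)\le E\le\infty$.*

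*(a) If $\sigma(h,E)<h/T$, there is a ray of duration $T/C$ with $\mathcal D\le h$ and $\mathcal E\le CE$.*

*(b) If there is a ray of duration $T$ with $\mathcal D\le h$ and $\mathcal E\le E$, then $\sigma(h,CE)\le Ch/T$.*

*In particular, let $\kappa\ge1$ and $0<\theta<1/2$ be real numbers. The estimate*
$$h^{\kappa/(\kappa+1)}\|u\|\lesssim\|(Q^w(x,hD_x)+iV)u\|$$
*holds uniformly for small $h$ and $\|V\|\le h^\theta$ if and only if there is $c>0$ such that all rays of duration $T\le1$ satisfy*
$$\mathcal D+\mathcal E^{1/\theta}\ge c\,T^{\kappa+1}.\tag{1.2}$$

Suppose now that the entries of $Q$ are quadratic forms. For $0<s\le1$ and $0<m\le\infty$, consider the estimate
$$\|\Lambda^su\|\le C\big(\|(Q^w+iV)u\|+(1+\|V\|)^{s/m}\|u\|\big)\quad\text{for all }V,\ u.\tag{1.3}$$
For $V=0$ this is the usual global subelliptic estimate. In general it says that this estimate persists in the region where $\|V\|\lesssim|X|^m$. We therefore call $m$ the *order* of the couplings. The size $h^{1/2}$ corresponds to $m=1$.

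**Theorem 1.2.2.** *Let $Q$ be quadratic, $0<s\le1$ and $1<m<2$. Then (1.3) holds if and only if there is $c>0$ such that all rays with $|X(0)|=1$ and $T\le1$ satisfy*
$$\mathcal D+\mathcal E^{2/(2-m)}\ge c\,T^{2/s}.\tag{1.4}$$
*For $m=\infty$ the same is true with the term containing $\mathcal E$ omitted.*

Call a ray *trapped* if $X(0)\ne0$ and $\mathcal E=0$. Trapped rays can be detected in finitely many steps. For a semialgebraic set $Z$, let $\operatorname{Reg}Z$ be the set of points near which $Z$ is a $C^2$ submanifold. Put $Z_0=\mathbb R^{2n}\setminus0$ and
$$Z_{j+1}=(Z_j\setminus\operatorname{Reg}Z_j)\cup\big\{X\in\operatorname{Reg}Z_j:\ Q(X)\rho=0\text{ and }\operatorname{tr}(\rho H_B(X))\in T_XZ_j\text{ for some state }\rho\big\}.$$

**Theorem 1.2.3.** *Let $Q$ be quadratic and $1<m<2$. The following are equivalent:*

*(i) the estimate (1.3) holds for some $s>0$;*

*(ii) there is no trapped ray;*

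*(iii) $Z_{2n}=\emptyset$.*

*Assume moreover that, near each $X_0\neq0$ with $\det Q(X_0)=0$, the eigenvalues of $B(X)$ that are close to $0$ coincide. Then these conditions are also equivalent to:*

*(iv) $\|\Lambda^su\|\lesssim\|Q^wu\|+\|u\|$ for some $s>0$.*

Of course (i) always implies (iv). For coefficients in $\mathbb Q(i)$, condition (iii) is decidable by the Tarski–Seidenberg theorem. Our last result shows that no such criterion exists for $m<1$, or for (iv) at general crossings.

**Theorem 1.2.4.** *From any $p\in\mathbb Z[t_1,\dots,t_d]$ one can effectively construct a quadratic matrix symbol $Q$, with $A\ge0$ and coefficients in $\mathbb Q(i)$, having the following properties. If $p$ has a zero in $\mathbb N^d$, then (iv) fails. Otherwise, for each $m<1$, (1.3) holds with some $s>0$.*

*Consequently, no algorithm decides (iv), and no algorithm decides (i) for any fixed $m<1$.*

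We do not settle the endpoint $m=1$.

### 1.3. Two examples

Let $n\ge2$, let $S_1,\dots,S_{n-1}$ be positive definite matrices, and take
$$Q=(x_1^2+|\xi|^2)I+i\sum_{j<n}x_{j+1}\xi_jS_j.$$
The $S_j$ need not commute, and all eigenvalues of $B$ meet on the characteristic set. Along a ray, $\xi$ solves a linear system, $x_n$ is constant, and $\dot x_j=\theta_j(t)x_{j+1}$, where the $\theta_j$ range in a compact subinterval of $(0,\infty)$. Weak-$*$ compactness gives $\int_0^1x_1^2\,dt\gtrsim|x(0)|^2$. By scaling, $\mathcal D\gtrsim T^{2n-1}|X(0)|^2$, and this order is attained from the $x_n$-axis. So $s=2/(2n-1)$ is the optimal exponent for $m=\infty$.

The second example shows why the state must be allowed to vary with time. For $\varepsilon>0$, take
$$Q=\big(x_1^2+|\xi|^2+i(x_2\xi_1+x_3\xi_2)\big)I+i\varepsilon x_3\begin{pmatrix}\xi_1&x_1\\x_1&-\xi_1\end{pmatrix}.$$
For every fixed state $\rho$, the scalar form $\operatorname{tr}(\rho Q)$ has zero singular space. Nevertheless,
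$$x=(0,t,1),\qquad\xi=0,\qquad\rho=\tfrac12\operatorname{diag}(1-t/\varepsilon,1+t/\varepsilon),\qquad0\le t\le\varepsilon,$$
is a trapped ray. Here even (iv) fails. Put $r=x_2/(\varepsilon x_3)$, and let $\chi\in C_0^\infty$ be supported where $x_3>0$ and $|r|<1/2$. Then
$$u_R=\chi(x_2/R,x_3/R)\,e^{-x_1^2/(2\sqrt{1-r^2})}\,\big(\sqrt{1-r},\,-i\sqrt{1+r}\big)$$
satisfies $B^wu_R=x_3D_2u_R$. Hence $\|Q^wu_R\|\lesssim\|u_R\|$ as $R\to\infty$.

### 1.4. Comments on the condition and on the method

For $N=1$, condition (ii) says that $q$ has no non-zero zero on $S$. This is the partial ellipticity condition of [9]. If $S=\{0\}$, then $\mathcal D\gtrsim T^{2k_0+1}$, and Theorem 1.2.2 gives (1.1) for $k_0\ge1$. Likewise, for scalar symbols that are elliptic at infinity, the bracket condition of [8] gives (1.2) with $\kappa=k$. The theorem of [17] is recovered at the end of Section 3.

Like [16, 17], we use the Wick calculus, but we construct no weight function. Instead we show that a smoothed phase space current of a quasimode has a long-lived streamline, and this streamline is a ray. Currents of Husimi densities are familiar in physics; see [19].

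Conversely, we turn any ray into a quasimode. This uses three standard devices: purification of a state, the Araki–Woods thermal vector, and Howland's treatment of time as an extra variable. The main work is to keep the coupling small.

Encoding Diophantine equations by number operators, as we do in Section 6, is an idea found in [13] and [6].

## 2. Proof of Theorems 1.2.1 and 1.2.2

Both theorems follow from two propositions. In them, $Q$ is any symbol with $A\ge0$ whose derivatives of order at least two are bounded. The constants depend only on $n$, $N$ and these bounds. In particular, they do not depend on $M$. The wave packet transform $W$ is recalled in the Appendix.

**Proposition 2.0.1.** *Let $R\ge2$ and $1\le\mu\le R$. Suppose that $\|u\|=1$ and $\|(Q^w+iV)u\|\le\mu$. Let $\Omega$ be a measurable set on which $|\nabla Q|\le R$, and such that $\int_\Omega|Wu|^2\ge1/2$. Then there is a ray of duration $c/\mu$, starting within distance $1$ of $\Omega$, with*
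$$\mathcal D\le1,\qquad\mathcal E\lesssim\|V\|+R\log R.$$

**Proposition 2.0.2.** *Let $R\ge2$. Consider a ray of duration $T\in[1/R,1]$ with $\mathcal D\le1$, along which $|\nabla Q|\le R$. Then there are a coupling $V$ and a Schwartz function $u$ with $\|u\|=1$ such that*
$$\|V\|\lesssim\mathcal E+R\log R,\qquad\|(Q^w+iV)u\|\lesssim1/T,$$
*and $\|\Lambda^su\|\gtrsim\min_t|X(t)|^s$ for $0<s\le1$.*

*Proof of Theorem 1.2.1.* The operator $Q^w(x,hD_x)$ is unitarily equivalent to $hQ_h^w$, where $Q_h(X)=h^{-1}Q(h^{1/2}X)$. The derivatives of $Q_h$ of order at least two are uniformly bounded, and $|\nabla Q_h|\le R:=C_0h^{-1/2}$. Dilation maps rays of $Q$ to rays of $Q_h$ of the same duration, and divides $\mathcal D$ and $\mathcal E$ by $h$. Thus (a) and (b) are the two propositions.

Assume (1.2), and take $T=Kh^{1/(\kappa+1)}$ and $E=h^\theta$. A ray as in (a) would give $T^{\kappa+1}\lesssim h$, which is false for large $K$. Hence $\sigma(h,h^\theta)\ge h^{\kappa/(\kappa+1)}/K$.

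Conversely, assume the estimate. Given a ray of duration $T\le1$, put $h=(T/K)^{\kappa+1}$. If $\mathcal D\le h$ and $\mathcal E\le h^\theta/C$, then (b) gives $\sigma(h,h^\theta)\le Ch^{\kappa/(\kappa+1)}/K$. This is false for large $K$, and (1.2) follows. $\square$

*Proof of Theorem 1.2.2.* Multiplying the curve of a ray by $R$ gives a ray, with $\mathcal D$ and $\mathcal E$ multiplied by $R^2$.

Assume (1.4). Take a smooth dyadic partition $\sum\chi_j(\Lambda)^2=1$. It commutes with $V$. The operator $Q^w$ maps the $k$-th eigenspace of $\Lambda$ into those of indices $k-2,\dots,k+2$, with norm $O(1+k)$. Hence
$$\sum_j\|[Q^w,\chi_j(\Lambda)]u\|^2\lesssim\|u\|^2.$$
So it suffices to prove (1.3) for a unit vector $u$ in the spectral subspace $R/2\le\Lambda\le2R$. We may assume that $R$ is large and that $\|V\|\le R^m$, since otherwise the last term of (1.3) suffices.

By Section 7.1, at least half of $|Wu|^2$ lies in $\Omega=\{R/4\le|X|\le4R\}$. Suppose that $\|(Q^w+iV)u\|\le\mu:=\delta R^s$. Proposition 2.0.1 and a dilation give a ray of duration $c/\mu$ with
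$$|X(0)|=1,\qquad\mathcal D\lesssim R^{-2},\qquad\mathcal E\lesssim R^{m-2}.$$
Then (1.4) gives $\mu\gtrsim R^s$, which is false for small $\delta$. This proves (1.3).

Assume now (1.3). Given a ray with $|X(0)|=1$ and $T\le1$, put $R=(K/T)^{1/s}$. Suppose that $\mathcal D\le R^{-2}$ and $\mathcal E\le\delta R^{m-2}$. Dilate the ray by $R$ and apply Proposition 2.0.2. If $K$ is large in terms of $\delta$, then $\|V\|\lesssim\delta R^m$, and (1.3) yields
$$R^s\lesssim R^s/K+\delta^{s/m}R^s+1.$$
This is false if $\delta$ is small and $K$ is large, so (1.4) holds.

For $m=\infty$, omit all conditions on $V$ and $\mathcal E$ in both arguments. $\square$

## 3. Proof of Proposition 2.0.1

Put $U=Wu$ and $F=W(Q^{\rm Wick}+iV)u$. Since $Q^{\rm Wick}-Q^w$ is bounded,
$$\|F\|\lesssim\mu,\qquad\int\langle AU,U\rangle\,dX\lesssim\mu.\tag{3.1}$$
Let $k(X)=c_ne^{-\langle X\rangle}$ have integral one. Using the partial trace over $\mathbb C^M$, define
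$$\nu=k*\operatorname{tr}_{\mathbb C^M}(UU^*),\qquad\omega=\operatorname{tr}\nu,\qquad\rho=\nu/\omega,\qquad w=\operatorname{tr}(\rho H_B).$$
Then $\omega$ is a smooth positive probability density, and $\rho(X)$ is a smooth family of states. The vector field $w$ has at most linear growth, so its flow $\phi_t$ is complete. Its integral curves are rays.

**Step 1: the flow almost preserves $\omega$.** We claim that
$$\int\operatorname{tr}(\rho A)\,\omega\,dX+\int|\operatorname{div}(\omega w)|\,dX\lesssim\mu.\tag{3.2}$$
The first term is controlled by (3.1), because $k$ is even and therefore $k*A=A+O(1)$.

For the second term, let $g\in C_0^\infty$ be real with $|g|\le1$, and put $G=k*g$. Then $G$ and $\nabla G$ are $O(1)$. The entries of $H_B$ are Lipschitz and divergence free. Integrating by parts,
$$(k*H_Bg-H_BG)(X)=\int\nabla k(X-Y)\cdot\big(H_B(Y)-H_B(X)\big)g(Y)\,dY=O(1).$$
Consequently
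$$\int\omega\,w\cdot\nabla g\,dX=\int\langle(H_BG)U,U\rangle\,dX+O(1).$$
The self-adjoint operator $G^{\rm Wick}$ commutes with $V$. The composition formula (7.2), applied to each entry of $Q$, thus gives
$$\operatorname{Re}\big((Q^{\rm Wick}+iV)u,G^{\rm Wick}u\big)=\int\Big\langle\big(GA-\tfrac12\nabla G\cdot\nabla A-\tfrac12H_BG\big)U,U\Big\rangle dX+O(1).$$
The left side is $O(\mu)$. Taylor's formula and $A\ge0$ give $\pm\partial_jA\le A+C$. So by (3.1) the terms containing $A$ are also $O(\mu)$. Hence $|\int\omega\,w\cdot\nabla g|\lesssim\mu$, which proves (3.2).

**Step 2: a pointwise bound for the defect.** Let $K$ be the kernel of $WW^*$. Since $U=WW^*U$, we have
$$Q(X)U(Y)=F(Y)-iVU(Y)-\int K(Y,Z)\big(Q(Z)-Q(X)\big)U(Z)\,dZ.$$
Square this identity and integrate against $k(X-Y)\,dY$. By (7.1) and the Cauchy–Schwarz inequality,
$$\omega(X)e(X,\rho(X))^2\lesssim(k*|F|^2)(X)+\|V\|^2\omega(X)+\int k(X-Z)\|Q(Z)-Q(X)\|^2|U(Z)|^2dZ.$$
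Suppose that $|\nabla Q(X)|\lesssim R$. Then $\|Q(X+Y)-Q(X)\|\lesssim R|Y|+|Y|^2$. Distinguishing $|Y|\le8\log R$ from $|Y|>8\log R$, we find
$$(R|Y|+|Y|^2)^2k(Y)\lesssim(R\log R)^2k(Y)+k(Y)^{1/2}.$$
At such points $X$ we therefore have
$$e(X,\rho(X))^2\lesssim\|V\|^2+(R\log R)^2+r(X),\qquad r:=\frac{k*|F|^2+k^{1/2}*|U|^2}{\omega}.\tag{3.3}$$
By (3.1) and the form of $k$,
$$\int r\,\omega\,dX\lesssim\mu^2,\qquad r(X+Y)\le e^{2|Y|}r(X).\tag{3.4}$$

**Step 3: choice of the ray.** Set
$$\beta=\frac{|\operatorname{div}(\omega w)|}{\omega}+\operatorname{tr}(\rho A)+\frac r\mu,\qquad I_t(X)=\int_0^t\beta(\phi_{t'}X)\,dt'.$$
Then $\int\beta\omega\lesssim\mu$. If $J_t$ is the Jacobian of $\phi_t$, then
$$\frac d{dt}\log\big(\omega(\phi_tX)J_t(X)\big)=\frac{\operatorname{div}(\omega w)}{\omega}(\phi_tX).$$
So $\omega\le3\,(\omega\circ\phi_t)J_t$ wherever $I_t\le1$. Changing variables, we obtain
$$\int\min(I_T,1)\,\omega\,dX\le\int_0^T\!\!\int_{I_t\le1}(\beta\circ\phi_t)\,\omega\,dX\,dt\le3T\int\beta\omega\,dX\lesssim T\mu.$$
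The $1$-neighbourhood of $\Omega$ has $\omega$-measure at least $\frac12\int_{|Y|\le1}k$. If $T=c/\mu$ with $c$ small, it therefore contains a point $X_0$ with $I_T(X_0)<1$.

The ray $X(t)=\phi_tX_0$ has $\mathcal D\le1$ and $\int_0^Tr(X(t))dt\le\mu$. Since $|\dot X|\lesssim|\nabla Q(X)|$, Gronwall's lemma gives $|\nabla Q|+|\dot X|\lesssim R$ along it.

Every time in $[0,T]$ belongs to a subinterval of length $c/R$. By (3.4), $r(X(t))$ varies on this subinterval by a bounded factor. Thus $r(X(t))\lesssim R\mu\le R^2$, and (3.3) gives the bound on $\mathcal E$. $\square$

*Remark.* The density $\nu$ depends only on $u$. Suppose that $u$ is a quasimode for several operators $Q_j^w+iV_j$. Then Steps 1 and 3 apply to any prescribed concatenation of the flows of the fields $\pm\operatorname{tr}(\rho H_{B_j})$, with damping $\sum_jA_j$.

This recovers the theorem of [17] for $k_0\ge1$. Products of exponentials of the generators span the tensor algebra truncated at degree $k_0$. So there is a concatenation on $[0,1]$ whose iterated integrals of order at most $k_0$ are linearly independent functions of time. Rescale it to $[0,T]$ and expand the linear flow to order $k_0$. The kernel condition of [17] then gives $\mathcal D\gtrsim T^{2k_0+1}|X(0)|^2$ for small $T$, and one concludes as in Section 2.

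## 4. Proof of Proposition 2.0.2

Put $E=\mathcal E+R\log R$. It is enough to work with a separable Hilbert space $\mathcal H$ in place of $\mathbb C^M$, and with a bounded self-adjoint $V$. Indeed, let $\Pi_k$ be finite rank orthogonal projections tending strongly to the identity of $\mathcal H$. Then $\Pi_ku\to u$ in $\mathcal S$, and
$$(Q^w+i\Pi_kV\Pi_k)\Pi_ku\longrightarrow(Q^w+iV)u\quad\text{in }L^2.$$

**Step 1: regularization of the ray.** Extend $X$ and $\rho$ to even $2T$-periodic functions on $\mathbb R$. Put
$$q_t=\operatorname{tr}(\rho(t)Q),\qquad a(t)=\operatorname{Re}q_t(X(t)).$$
Let $\ell_t$ be the real linear form whose Hamilton field is $\dot X(t)$. Almost everywhere, $|\ell_t|\lesssim R$ and $|q_t(X(t))|\le\mathcal E$. On $[0,T]$ we have $\ell_t=d\operatorname{Im}q_t(X(t))$. Define the affine symbols
$$p_t(Z)=q_t(X(t))+i\ell_t(Z-X(t)).$$
A tilde will denote convolution in $t$ with $\eta(t)=\pi^{-1/2}Re^{-R^2t^2}$. Then $\tilde X'$ is the Hamilton field of $\tilde\ell_t$, and
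$$\tilde p_t(\tilde X(t)+Y)=c(t)+i\tilde\ell_t(Y),\qquad c(t)=\int\eta(t-t')\,p_{t'}(\tilde X(t))\,dt'.$$
For real $t$ we have $\operatorname{Re}c=\tilde a$. The functions $\tilde X,\tilde\ell,c$ are entire. For $|\operatorname{Im}t|\le1/R$ and real $t'$ they satisfy
$$|\tilde X(t)-X(t')|\lesssim1+R|t-t'|,\qquad|\tilde\ell_t|\lesssim R,\qquad|c(t)|\lesssim E.\tag{4.1}$$
For real $t$, Taylor's formula gives $\|Q(\tilde X(t))-Q(X(t'))\|\lesssim R(1+R|t-t'|)^2$. Since $e(X,\rho)^2$ is linear in $\rho$, it follows that
$$e(\tilde X(t),\tilde\rho(t))\lesssim E,\qquad|\nabla Q(\tilde X(t))|\lesssim R.\tag{4.2}$$

**Step 2: a scalar quasimode.** Let $\Phi\in L^2(\mathbb R^n)\otimes\ell^2$ be the unit vector of Lemma 7.2.1, and let $\mathcal T(t)$ be the transport along $\tilde X$ defined in Section 7.2. The function
$$F(t)=e^{-\int_0^tc}\;\mathcal T(t)\Phi$$
solves $F'+\tilde p_t^wF=0$. Since $\mathcal D\le1$, we have $\big|\log\|F(t)\|\big|\le2+|t|/T$.

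Fix $0\le\chi_0\in C_0^\infty((1/3,2/3))$ equal to $1$ on $[2/5,3/5]$. Put $\chi(t)=\chi_0(t/T)$ and $f=\tilde\chi F$. Let $d(t)$ be the distance from $t$ to $[T/3,2T/3]$. For real $t$ and $|y|\le1/R$,
$$|\tilde\chi(t+iy)|+T|\tilde\chi'(t)|\lesssim e^{-R^2d(t)^2},\qquad e^{-R^2d(t)^2/2}\|F(t)\|\lesssim e^{-|t|/T}.\tag{4.3}$$
The second bound uses $RT\ge1$. For the same reason, $\tilde\chi\gtrsim1$ on $[2T/5,3T/5]$. Hence $\|f\|^2\sim T$, where the norm now includes integration in $t$.

We claim that
$$\|(\partial_t+\tilde q_t^w)f\|\lesssim T^{-1}\|f\|.\tag{4.4}$$
The function on the left is $\tilde\chi'F+\tilde\chi(\tilde q_t-\tilde p_t)^wF$. Its first term is controlled by (4.3).

The symbol $q_{t'}-p_{t'}$ vanishes at $X(t')$. Since $\operatorname{Re}q_{t'}$ is non-negative with bounded Hessian, the gradient of $q_{t'}-p_{t'}$ at that point is $O\big(a(t')^{1/2}+R\,1_{t'\notin[0,T]}\big)$. By (4.1) and (7.4), with $\eta_1(t)=Re^{-R^2t^2/2}$,
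$$\|(\tilde q_t-\tilde p_t)^wF(t)\|\lesssim\big(1+\eta_1*a^{1/2}+R\,\eta_1*1_{\mathbb R\setminus[0,T]}\big)(t)\,\|F(t)\|.$$
Now $(\eta_1*a^{1/2})^2\lesssim\eta_1*a$, and this has integral $O(1)$ over each interval of length $T$. Also
$$R\,e^{-R^2d(t)^2/2}\,\big(\eta_1*1_{\mathbb R\setminus[0,T]}\big)(t)\lesssim Re^{-R^2T^2/36}\lesssim T^{-1}.$$
By (4.3), the square of the left side of (4.4) is $O(T^{-1}+1+T)$. This proves the claim.

**Step 3: replacing $D_t$ by a bounded operator.** By (7.3), (4.1) and Lemma 7.2.1, the function $F$ extends holomorphically, and
$$\|F(t+iy)\|\lesssim e^{CE/R}\|F(t)\|,\qquad|y|\le1/R.$$
By (4.3) and the Paley–Wiener theorem, $\|e^{|D_t|/R}f\|\lesssim e^{CE/R}\|f\|$. Put
$$L=2(C+1)E,\qquad V_0=D_t\,1_{[-L,L]}(D_t).$$
Since $E\ge R\log R$,
$$\|(D_t-V_0)f\|\lesssim Re^{-L/(2R)}e^{CE/R}\|f\|\le\|f\|.$$
Thus (4.4) becomes
$$\|(\tilde q_t^w+iV_0)f\|\lesssim T^{-1}\|f\|,\qquad\|V_0\|\lesssim E.\tag{4.5}$$

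**Step 4: return to the system.** Let $\psi(t)=\sum_j\tilde\rho(t)^{1/2}e_j\otimes e_j\in\mathbb C^N\otimes\mathbb C^N$. Then $\langle(S\otimes I)\psi,\psi\rangle=\operatorname{tr}(\tilde\rho S)$ for every matrix $S$.

Take $\mathcal H=\mathbb C^N\otimes L^2(\mathbb R_t;\ell^2)$, and define the isometry
$$J:L^2(\mathbb R_t;\ell^2)\to\mathbb C^N\otimes\mathcal H,\qquad(Jg)(t)=\psi(t)\otimes g(t).$$
It does not act on the variable $x$, and $J^*Q^wJ=\tilde q_t^w$. Put $u=Jf$.

With the operators $\Xi_j$ of Lemma 7.2.1, define
$$\Gamma=Q(\tilde X(t))+\sum_{j=1}^{2n}\partial_jQ(\tilde X(t))\otimes\Xi_j,\qquad K=(1-JJ^*)\Gamma J.$$
These operators do not act on $x$ either. By (4.2), $\|K\|\lesssim E$. Taylor's formula at $\tilde X(t)$, together with (7.4) and Lemma 7.2.1, gives $\|Q^wu-\Gamma u\|\lesssim\|f\|$. Hence
$$Q^wu=JJ^*Q^wu+(1-JJ^*)Q^wu=J\tilde q_t^wf+Kf+O(\|f\|).$$
We cancel the term $Kf$ by choosing
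$$V=JV_0J^*+iKJ^*-iJK^*.$$
This is a self-adjoint operator on $\mathbb C^N\otimes\mathcal H$ of norm $O(E)$. Since $K^*J=0$, we have $iVu=iJV_0f-Kf$. Therefore
$$(Q^w+iV)u=J(\tilde q_t^w+iV_0)f+O(\|f\|),$$
which is $O(T^{-1}\|u\|)$ by (4.5).

Finally, $f(t)$ is a multiple of $\tau_{\tilde X(t)}\Phi$, and $|\tilde X-X|\lesssim1$. The lower bound for $\|\Lambda^su\|/\|u\|$ follows from Lemma 7.2.1. $\square$

## 5. Proof of Theorem 1.2.3

We use the following facts from semialgebraic geometry [4]:

- sets defined by first order formulas are semialgebraic;
- $\operatorname{Reg}Z$ is semialgebraic, and its complement in $Z$ has smaller dimension;
- semialgebraic families of non-empty sets have semialgebraic selections, and these are $C^1$ on a dense open set;
- a positive semialgebraic function of $r>0$ exceeds some power of $r$ near $0$.

By induction, the sets $Z_j$ are conic, semialgebraic and closed in $\mathbb R^{2n}\setminus0$.

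**(i) implies (ii).** A trapped ray has $\mathcal D=\mathcal E=0$, which contradicts (1.4).

**(ii) implies (iii).** Suppose that $Z_j\ne\emptyset$ and $\dim Z_{j+1}=\dim Z_j$. Then $Z_{j+1}$ contains a non-empty open subset of $\operatorname{Reg}Z_j$. On a smaller open subset, the state in the definition of $Z_{j+1}$ can be chosen to be $C^1$ in $X$. The field $\operatorname{tr}(\rho H_B)$ is tangent to $Z_j$ there, and its integral curves are trapped rays.

So under (ii) the dimension drops at each step. Non-empty conic sets have positive dimension, and hence $Z_{2n}=\emptyset$.

**(iii) implies (i).** By Theorem 1.2.2, it suffices to show that $\mathcal E\ge cT^K$, for some $c,K>0$ and all rays with $|X(0)|=1$ and $T\le1$. These rays stay in a fixed compact annulus. Let $\mathcal K$ be a larger compact annulus.

If the bound fails, then after shortening rays we obtain a sequence $(X_k,\rho_k)$ with $T_k\to0$ and $\mathcal E_k$ *negligible*. By this we mean $O(T_k^P)$ for every $P$. We prove by induction on $j$ that $\sup_t\operatorname{dist}(X_k(t),Z_j)$ is negligible. This holds for $j=0$. It is absurd for $j=2n$, with the convention $\operatorname{dist}(\cdot,\emptyset)=\infty$.

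Let $Y\in Z_j\setminus Z_{j+1}$. The compact convex set $\{\operatorname{tr}(\rho H_B(Y)):Q(Y)\rho=0\}$, which may be empty, does not meet $T_YZ_j$. By separation there are $\delta\in(0,1]$ and a normal vector $\zeta$, with $|\zeta|\le1$, such that
$$e(Y,\rho)\le\delta\ \Longrightarrow\ \zeta\cdot\operatorname{tr}(\rho H_B(Y))\ge\delta,\tag{5.1}$$
$$|\zeta\cdot(Y'-Y)|\le\delta^{-1}|Y'-Y|^2\quad\text{for all }Y'\in Z_j.\tag{5.2}$$
Projecting $\zeta$ on nearby normal spaces shows that $\delta$ can be chosen locally uniformly in $Y$. The conditions are semialgebraic. Hence there is $p\ge1$ such that, for small $r$, the value $\delta=r^p$ works for all $Y\in Z_j\cap\mathcal K$ with $\operatorname{dist}(Y,Z_{j+1})\ge r$.

Suppose that the assertion holds for $j$ and fails for $j+1$. Along a subsequence we then have $\operatorname{dist}(X_k(t_k),Z_{j+1})\ge2T_k^P$, for some $P\ge1$ and some $t_k$. Let $Y_k$ be a point of $Z_j$ nearest to $X_k(t_k)$. At $Y_k$ we may take $\delta_k=T_k^{Pp}$, with a vector $\zeta_k$.

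Consider a subinterval of $[0,T_k]$ of length $\delta_k^3$ containing $t_k$. On it, $|X_k-Y_k|\lesssim\delta_k^3$, and so $e(Y_k,\rho_k(t))\le\delta_k$. By (5.1), $\zeta_k\cdot\dot X_k\ge\delta_k/2$. Thus $\zeta_k\cdot X_k$ increases by at least $\delta_k^4/2$.

But (5.2) and the induction hypothesis give $|\zeta_k\cdot(X_k-Y_k)|\lesssim\delta_k^5$ on the same interval. This is a contradiction.

**(iv) implies (ii) under the multiplicity assumption.** Suppose that there is a trapped ray. Near a short piece of it, let $b$ be the small eigenvalue of $B$ and let $\Pi$ be its projection. Both are smooth, and
$$(B-b)\,d\Pi+(dB-db)\Pi=0.\tag{5.3}$$
In particular $\Pi\,dB\,\Pi=db\,\Pi$. Since $\operatorname{Ker}Q=\operatorname{Ker}A\cap\operatorname{Ker}B$, the ray is an integral curve of $H_b$ in $\{b=0\}$. Restrict to an interval where $Q(X(t))$ has constant rank, and choose there a smooth unit vector $v(t)\in\operatorname{Ker}Q(X(t))$.

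Let $\mathcal T(t)$ be the transport along $RX(t)$. With $Y$ denoting the phase space variable, put
$$\psi_t=\big(v(t)+R^{-1}(d\Pi(X(t))Y)^wv(t)\big)\varphi_0.$$
Expanding the symbols at $RX(t)$ and using (5.3), we find
$$(\partial_t+iB^w)\mathcal T\psi_t=\mathcal T\,O(1),\qquad A^w\mathcal T\psi_t=\mathcal T\big(Rg_t+O(1)\big).\tag{5.4}$$
Here $g_t$ and the remainders are bounded in $\mathcal S$. The function $g_t$ is pointwise orthogonal to $v(t)$, because $Av=0$ and $\langle dA\,v,v\rangle=0$.

If the curve is stationary, take $v$ constant and $u_R=\mathcal T\psi$. Otherwise take $u_R=R^{1/2}\int\chi(t)\mathcal T(t)\psi_t\,dt$, where $\chi\ne0$ is a real test function with small support. Packets at times $t$ and $t'$ are at distance $\gtrsim R|t-t'|$. Their scalar products therefore decay rapidly in $R|t-t'|$. By (7.3) and dominated convergence,
$$\|u_R\|^2\longrightarrow\iint\chi(t)^2e^{-r^2|db(X(t))|^2/4}\,dr\,dt\in(0,\infty).$$
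We also have $\psi_{t'}=v(t)\varphi_0+O(|t-t'|+R^{-1})$. In both cases, (5.4) now gives, after normalization,
$$\|u_R\|=1,\qquad u_R\rightharpoonup0,\qquad(A^{\rm Wick}u_R,u_R)+\|B^{\rm Wick}u_R\|=O(1).$$

Let $P=Q^{\rm Wick}+1$, so that $\operatorname{Re}P\ge1$. The space $P\mathcal S$ is dense. Indeed, the commutators of $P^*$ with smooth cutoffs in $\Lambda/R$ are uniformly bounded and tend strongly to $0$. Accretivity then shows that an $L^2$ solution of $P^*g=0$ vanishes. So the closure of $P$ has a bounded inverse, and this inverse is compact if (iv) holds.

Choose $f_R\in\mathcal S$ with $Pf_R-u_R\to0$. By compactness $f_R\to0$, and hence $(A^{\rm Wick}f_R,f_R)\to0$. The Cauchy–Schwarz inequality for the form $A^{\rm Wick}\ge0$ gives
$$1+o(1)=|(Pf_R,u_R)|\lesssim(A^{\rm Wick}f_R,f_R)^{1/2}+\|f_R\|\longrightarrow0.$$
This is a contradiction. $\square$

## 6. Proof of Theorem 1.2.4

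**The construction.** For $1\le j\le d$, put $c_j=y_j+\partial_{y_j}$ and $\mathcal N_j=\frac12c_j^*c_j$. The joint spectrum of the $\mathcal N_j$ is $\mathbb N^d$. Let $D\ge\max(1,\deg p)$. Since $1=\frac12(c_1c_1^*-c_1^*c_1)$, we can write
$$p(\mathcal N)=\sum_{|w|=2D}\gamma_w\,w,\qquad\gamma_w\in\mathbb Q,$$
where $w$ runs over words in the letters $c_j,c_j^*$.

Introduce one more variable $y_0$, and unknown functions $v=(v_w)_{|w|\le2D}$. Let $\mathbf Lv$ be the list of the expressions
$$y_0v_{cw}-c\,v_w\quad(c\text{ a letter},\ |w|<2D),\qquad y_0\sum_{|w|=2D}\gamma_wv_w.$$
The symbol $L(Y)$ of $\mathbf L$ is a rectangular matrix of linear forms in $Y=(y,\eta)\in\mathbb R^{2d+2}$.

Add two more pairs of scalar dual variables $(x,\xi)$ and $(z,\zeta)$, and define
$$A=(\zeta^2+x^2+\xi^2+|Y|^2)I,\qquad B=z\begin{pmatrix}0&L(Y)^*\\L(Y)&\xi I\end{pmatrix}.$$

**Suppose that $p(\alpha)=0$ for some $\alpha\in\mathbb N^d$.** Let $h_\alpha$ be the corresponding Hermite function, and let $0\neq\vartheta\in C_0^\infty((1,2))$. The functions $v_w=y_0^{-|w|}\vartheta(y_0)\,wh_\alpha$ solve $\mathbf Lv=0$. Then $u_R=\vartheta(z-R)\vartheta(x)(v,0)$ satisfies
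$$B^wu_R=0,\qquad\|A^wu_R\|+\|u_R\|=O(1),\qquad\|\Lambda^su_R\|\to\infty.$$
So (iv) fails.

**Suppose that $p$ has no zero in $\mathbb N^d$.** Then $\|p(\mathcal N)^{-1}\|\le1$. By induction on $|w|$, the function $y_0^{|w|}v_w-wv_\emptyset$ is obtained from $\mathbf Lv$ by a differential operator with polynomial coefficients. The last row of $\mathbf L$ shows that the same is true of $y_0p(\mathcal N)v_\emptyset$. Hence, with $k=2D+1$,
$$y_0^kv=\mathbf G\mathbf Lv,\tag{6.1}$$
where $\mathbf G$ is built from such differential operators and $p(\mathcal N)^{-1}$. In particular, $\mathbf G$ has finite order on the Sobolev scale of $\Lambda_1=(1+A^w)^{1/2}$.

Put $f=(Q^w+iV)u$. Then $\|\Lambda_1u\|^2\le\|f\|\|u\|+\|u\|^2$. This controls the commutators with a dyadic partition in $z$. Moreover $\|\Lambda^su\|\lesssim\|\langle z\rangle^su\|+\|\Lambda_1u\|$. So it is enough to exclude the following situation, for small $s\le1/2$ and large $R$:
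$$\|u\|=1,\qquad\operatorname{supp}u\subset\{R/2\le\pm z\le2R\},\qquad\|V\|\le R^m,\qquad\|f\|\le\mu:=R^s.$$
In this situation $\|\Lambda_1u\|\lesssim\mu^{1/2}$. Write $u=(u_1,u_2)$ according to the blocks of $B$.

In $\operatorname{Re}(f,(\arctan x)u)$, the contribution of $A^w$ is $O(\mu)$. The coupling and the off-diagonal blocks contribute nothing. The block $z\partial_x$ contributes $-\frac12\int z\langle x\rangle^{-2}|u_2|^2$. Hence
$$\|\Lambda_1^{-1}u_2\|\lesssim\|\langle x\rangle^{-1}u_2\|\lesssim(\mu/R)^{1/2}.$$
The second row of the equation reads
$$iz(\mathbf Lu_1+D_xu_2)=f_2-A^wu_2-i(Vu)_2.$$
Dividing by $z$, we get $\|\Lambda_1^{-2}\mathbf Lu_1\|\lesssim R^{-\delta}$, where $\delta=\min(1-m,1/4)>0$. By (6.1) and the bound on $u_2$, there is an even integer $K$, independent of $s$, such that
$$\|\Lambda_1^{-K}y_0^ku\|\lesssim R^{-\delta}.$$
Let $\chi\in C_0^\infty(\mathbb R)$ equal $1$ near $0$, and put $u'=(1-\chi(\mu y_0))u$. The one-dimensional Sobolev inequality gives
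$$\|u-u'\|^2\lesssim\mu^{-1}\|u\|\|D_{y_0}u\|\lesssim\mu^{-1/2}.$$
So $\|u'\|\ge1/2$ for large $R$.

On the other hand, the derivatives of $(1-\chi(\mu y_0))y_0^{-k}$ of order at most $K$ are $O(\mu^{k+K})$. Therefore $\|\Lambda_1^{-K}u'\|\lesssim\mu^{k+K}R^{-\delta}$. We also have $\|\Lambda_1u'\|\lesssim\mu$. By interpolation,
$$\|u'\|^{K+1}\le\|\Lambda_1^{-K}u'\|\,\|\Lambda_1u'\|^K\lesssim R^{s(k+2K)-\delta}.$$
This is a contradiction if $s<\delta/(k+2K)$, and (1.3) follows.

The last assertion of the theorem follows from Matiyasevich's theorem [15]: no algorithm decides whether an integer polynomial has a zero in natural numbers. $\square$

Each of these systems has a stationary trapped ray on the $z$-axis, with $\rho$ supported in the first block. Thus, when $p$ has no zero, condition (i) holds for every $m<1$ and for no $m>1$.

## 7. Appendix

### 7.1. Wick calculus

Let $\varphi_0(y)=\pi^{-n/4}e^{-|y|^2/2}$ and $\tau_Xg(y)=e^{i\xi\cdot(y-x/2)}g(y-x)$. The wave packet transform $Wu(X)=(2\pi)^{-n/2}(u,\tau_X\varphi_0)$ is an isometry into $L^2(\mathbb R^{2n})$. It acts componentwise on vectors. The kernel of $WW^*$ satisfies
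$$|K(Y,Z)|=(2\pi)^{-n}e^{-|Y-Z|^2/4}.\tag{7.1}$$
One sets $a^{\rm Wick}=W^*aW$. If the derivatives of $a$ of order at least two are bounded, then $a^{\rm Wick}-a^w$ is bounded. Lerner's composition formula ([14], see also [17, Section 4.1]) reads, in our normalization,
$$g^{\rm Wick}a^{\rm Wick}=\Big(ga-\frac12\nabla g\cdot\nabla a+\frac1{2i}\{g,a\}\Big)^{\rm Wick}+O\big(\|g\|_\infty\|a''\|_\infty\big).\tag{7.2}$$

Radial Wick symbols act as scalars on the eigenspaces $\Lambda^2=2k+n+1$. For a unit vector $u$ in such an eigenspace, $|X|^2/2$ has the Gamma distribution of parameter $k+n$ under $|Wu|^2dX$. Chebyshev's inequality gives the concentration used in Section 2.

### 7.2. Translations and a thermal vector

Let $X(t)$ be a smooth curve, and let $\ell_t$ be the real linear form with $H_{\ell_t}=\dot X(t)$. The *transport* along $X$ is the solution of $\mathcal T'=-i\mathcal T\ell_t^w$ with $\mathcal T(0)=\tau_{X(0)}$. It equals $\tau_{X(t)}$ up to a phase, so $\mathcal T(t)^*a^w\mathcal T(t)=a(X(t)+\cdot)^w$. The Heisenberg commutation relations give
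$$\mathcal T(t+r)=\mathcal T(t)\exp\Big(i\gamma-i\int_t^{t+r}\ell_{t'}^w\,dt'\Big),\tag{7.3}$$
where $\gamma$ is a fixed multiple of $\int_t^{t+r}\!\int_t^{t'}\{\ell_{t'},\ell_{t''}\}\,dt''dt'$.

If the derivatives of $a$ of order at least two are bounded, then Taylor's formula and the Calderón–Vaillancourt theorem [5] give
$$\|a^wg\|\lesssim(1+|a(0)|+|\nabla a(0)|)\,\|\Lambda^2g\|.\tag{7.4}$$

**Lemma 7.2.1.** *Let $\Phi=c\sum_\alpha2^{-|\alpha|}h_\alpha\otimes e_\alpha\in L^2(\mathbb R^n)\otimes\ell^2(\mathbb N^n)$ be normalized, where the $h_\alpha$ are the Hermite functions. Let $Y_1,\dots,Y_{2n}$ be the coordinate symbols.*

*(a) The vector $e^{\ell^w}\Phi$ is an entire function of the complex linear form $\ell$.*

*(b) $\|\Lambda^s\tau_X\Phi\|\gtrsim\langle X\rangle^s$ for $0<s\le1$.*

*(c) For $R\ge2$ there are operators $\Xi_j$ on $\ell^2$ such that $\|\Xi_j\|\lesssim(\log R)^{1/2}$ and $\|(Y_j^w-\Xi_j)\Phi\|\lesssim1/R$.*

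*Proof.* The geometric decay of the coefficients gives $\|(\ell^w)^k\Phi\|\le(C|\ell|)^k\sqrt{k!}$, which proves (a).

We have $\|\Lambda\tau_X\Phi\|\sim\langle X\rangle$ and $\|\Lambda^2\tau_X\Phi\|\lesssim\langle X\rangle^2$. Interpolation gives (b).

Let $a_j$ and $b_j$ be the normalized annihilation operators of the two factors. Comparing coefficients gives
$$a_j\Phi=\tfrac12b_j^*\Phi,\qquad a_j^*\Phi=2b_j\Phi.$$
So $Y_j^w\Phi=\Xi_j'\Phi$, where $\Xi_j'$ is a linear combination of the $b_l$ and $b_l^*$. Take $\Xi_j=\Xi_j'\,1_{|\alpha|\le C\log R}$ with $C$ large. This proves (c). $\square$
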